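# The codimension two transfer: nontrivial normal bundles and the sharp rho formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubota constructed a transfer between the Higson–Roe sequences of a closed manifold and a codimension two submanifold with trivial normal bundle. We construct it for nontrivial normal bundles, provided the real Euler class comes from a coarsely embeddable group. The ambient fundamental group is arbitrary. We then prove a transfer formula for rho classes of positive scalar curvature metrics under a bound on the mean curvature of a tube, and we show that this bound is optimal.

## 1. Introduction

K-theory is complex, group C\*-algebras and crossed products are maximal, and "psc" means positive scalar curvature. A finite complex $Y$ with a Galois $\pi$-cover has a Higson–Roe sequence
$$HR_*(Y):\qquad \cdots\to S_*(Y)\to K_*(Y)\to K_*(C^*\pi)\to S_{*-1}(Y)\to\cdots .$$
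A psc metric $g$ on a closed spin $n$-manifold $Y$ has a class $\rho(g)\in S_n(Y)$.

### Previous results

Let $N\subset M$ be closed connected manifolds, with $N$ of codimension two and with fundamental groups $\pi$ and $\Gamma$. The usual hypothesis is:

**(K)** The normal bundle is trivial, $\pi\to\Gamma$ is injective, and $\pi_2N\to\pi_2M$ is surjective.

Under (K), Hanke–Pape–Schick [HPS], following Gromov–Lawson [GL2], showed that the higher index of $N$ obstructs psc on $M$. Higson–Schick–Xie [HSX] treated signatures. Kubota and Kubota–Schick [KS] explained both results by a transfer $K_*(C^*\Gamma)\to K_{*-2}(C^*\pi)$. Luo [Lu] has given an L-theoretic analogue.

The strongest K-theoretic result I know is Kubota's [K, Theorem 1.1]. Under (K), it gives a morphism $\tau:HR_*(M)\to HR_{*-2}(N)$. It also asserts that $\tau\rho(g)=\rho(g_N)$ whenever a tube around $N$ is the product of $(N,g_N)$ with a flat disc.

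For nontrivial normal bundles, Nitsche–Schick–Zeidler [NSZ] constructed a transfer $K_*(B\Gamma)\to K_{*-2}(B\pi)$. They left open the construction for group C\*-algebras without Baum–Connes-type assumptions on $\Gamma$. The recent vanishing theorem of [MWXYZ] obstructs the existence of psc metrics for all groups, but it does not supply maps on $K_*(C^*\Gamma)$ or $S_*(M)$.

### New results

Let $M$ be a closed connected manifold with universal cover $X$ and deck group $\Gamma$. Let $\pi\le\Gamma$ be any subgroup and put $\bar M=\pi\backslash X$. Let $N^n\subset\bar M$ be a nonempty compact submanifold without boundary, of codimension two, with oriented normal bundle $\nu$. We regard $\nu$ as a complex line bundle. The map $N\to M$ need not be an embedding or be injective on $\pi_1$. Assume:

**(S)** Every map $S^2\to\bar M$ has intersection number zero with $N$.

The class in $H^2(\bar M;\mathbb Z)$ dual to $N$ then comes from a unique $e\in H^2(\pi;\mathbb Z)$. The pullback of $e$ to $N$ is the Euler class of $\nu$. Our second hypothesis is:

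**(E)** The image of $e$ in $H^2(\pi;\mathbb R)$ is pulled back along a homomorphism $\pi\to Q$, where $Q$ is a countable group that coarsely embeds in Hilbert space.

Hypothesis (K) implies (S) and $e=0$, so it implies (E) with $Q=1$. For every normal bundle, (E) holds if $\pi$ is linear, hyperbolic or amenable. It imposes nothing on $\Gamma$.

**Theorem A.** *Assume (S) and (E). There is a morphism of long exact sequences*
$$\begin{array}{ccccccc}
S_*(M)&\to&K_*(M)&\to&K_*(C^*\Gamma)&\to&S_{*-1}(M)\\
\downarrow\tau&&\downarrow\tau&&\downarrow\tau&&\downarrow\tau\\
S_{*-2}(N)&\to&K_{*-2}(N)&\to&K_{*-2}(C^*\pi)&\to&S_{*-3}(N)
\end{array}$$
*which on K-homology is intersection with $N$.*

In particular, if $M$ is spin$^c$, then $\tau$ takes its higher Dirac index to that of $N$, for the induced spin$^c$ structure with determinant $\det_M|_N\otimes\nu$. When $e$ vanishes over $\mathbb R$, we always take $Q=1$.

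The class $e$ defines a central extension $\mathbb Z\to\Pi\to\pi$. Under (S) alone we construct a transfer $\tau^\Pi$, of degree $-1$, to the sequence of $N$ with coefficients in $C^*\Pi$.

Let $U$ be any closed tubular neighbourhood of $N$, and put $\Sigma=\partial U$. It has a natural $\Pi$-cover. Given a metric on $M$, let $H$ be the mean curvature of $\Sigma$, normalized so that a flat disc of radius $r$ gives $H=1/r$. If $M$ is spin, let $\lambda=\inf|\operatorname{spec}D_\Sigma|$, where $D_\Sigma$ is twisted by the flat $C^*\Pi$-bundle.

**Theorem B.** *Assume (S). Let $M$ be spin with a psc metric $g$, and suppose that*
$$\lambda>0,\qquad H\le2\lambda .$$

1. *We have $\tau^\Pi\rho(g)=\pm\rho(g|_\Sigma)$, with a sign depending only on the dimension and conventions.*
2. *Suppose also that $N$ is connected, $\pi_1N\to\pi$ is an isomorphism, and $U=N\times D^2$ with $g|_\Sigma=g_N+\ell^2d\varphi^2$, where $g_N$ is psc and $\ell$ is constant. Then $\tau\rho(g)=\rho(g_N)$.*

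No product structure on a neighbourhood of $\Sigma$ is required. In (2), Friedrich's inequality [Fr] gives $4\lambda^2\ge\frac n{n-1}\min\operatorname{scal}(g_N)$. Thus, for a flat tube $(N,g_N)\times D^2_r$, the formula holds whenever
$$r^2\min\operatorname{scal}(g_N)\ \ge\ \frac{n-1}{n}.\tag{1}$$

**Theorem C.** *Let $n\ge5$ be odd, let $(N,g_0)$ be the lens space $S^n/\mathbb Z_3$ of curvature one, and let $M=N\times T^2$. For every $r<1/n$ there is a psc metric $g$ on $M$ for which $N\times\{p\}$ has the tube $(N,g_0)\times D_r^2$, but $\tau\rho(g)\ne\rho(g_0)$.*

Here $2\lambda=n$ and $\operatorname{scal}(g_0)=n(n-1)$. So both the bound $H\le2\lambda$ and the constant in (1) are optimal.

The proof of Theorem C also shows that the psc formula stated in the arXiv version of [K] needs an additional hypothesis, however $\tau$ is defined. The argument there extends the metric outside the tube to a psc metric with a cylindrical end. This is possible if the metric is a product near $\Sigma$, but not for every flat tube.

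I do not know whether (E) can be removed from Theorem A. I do not treat the rho classes of homotopy equivalences that are also considered in [K].

**Sources of ideas.** Lifting operators to the linking cover is the method of [KS, K]. Families of twisted group algebras are used in [HS, ELPW]. The comparison of $H/2$ with a Dirac eigenvalue is familiar from [HMZ]. Theorem C combines Lohkamp's compactification of negative mass [Lo] with eta invariants as in [BG].

## 2. Higson–Roe sequences with twisted coefficients

We use Yu's localization algebras [Yu; WY, Chapter 6]. See [XY1] for the comparison with the $D^*$ model used in [K].

A *coefficient algebra* is a twisted crossed product $B=A\rtimes_w\pi$. Here $A$ is separable and $w$ is a cocycle of central unitary multipliers. The algebra $B$ is the closed span of the spaces $Au_h$, $h\in\pi$.

Let $\tilde Y\to Y$ be a $\pi$-cover with a proper invariant metric. Fix a Borel fundamental domain that is bounded over compact subsets of $Y$. Let $\mathcal H$ be a separable Hilbert space with a spectral measure on this domain. An adjointable operator $T$ on $\mathcal H\otimes B$ has *propagation at most $r$* if, for all bounded Borel sets $Z,Z'$,
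$$1_ZT1_{Z'}\in\sum_{d(Z,hZ')\le r}\big(\mathbb K(\mathcal H)\otimes A\big)u_h .$$
This condition includes local compactness. A *controlled path* is a bounded, uniformly continuous path $(T_t)_{t\ge0}$ whose propagation is bounded and tends to zero.

For a finite complex $Y$ and ample $\mathcal H$, let $C_L(Y;B)$ be the closure of the controlled paths. Evaluation at zero gives an extension
$$0\to C_{L,0}(Y;B)\to C_L(Y;B)\to\mathbb K\otimes B\to0 .$$
Its K-theory sequence is $HR_*(Y;B)$, with terms $S_*(Y;B)$, $K_*(Y;B)$ and $K_*(B)$. For $B=C^*\pi$ it is $HR_*(Y)$. Non-ample modules are embedded in ample ones.

We use the standard properties of this construction. It is functorial and homotopy invariant in $Y$. The groups $K_*(Y;B)$ have Mayer–Vietoris sequences, and $K_*(\mathrm{pt};B)=K_*(A)$. The usual proofs use only operations on $\mathcal H$ and the unitaries $u_h$. They therefore apply with these coefficients, naturally in $B$. Induction over cells and the five lemma give:

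**Comparison principle.** A morphism of coefficient algebras inducing isomorphisms on $K_*(A)$ and $K_*(B)$ induces an isomorphism on $HR_*(Y;B)$.

**Lemma 2.1.** *Let $0\to A'\to A\to A''\to0$ be an equivariant extension with a completely positive section, not necessarily equivariant. The corresponding sequences of algebras $C_L$ and $C_{L,0}$ are exact.*

*Proof.* Maximal twisted crossed products give an exact sequence $0\to B'\to B\to B''\to0$. A controlled path involves only finitely many $u_h$. Applying the section to its coefficients lifts it. This proves surjectivity.

Suppose that $T\in C_L(Y;B)$ takes values in $\mathbb K\otimes B'$. Choose $a_k$ in an approximate unit of $A'$ with $\|a_kT_t-T_t\|<\varepsilon$ for $|t-k|\le1$. Interpolate linearly to obtain $a_t$. If $T'$ is a controlled path within $\varepsilon$ of $T$, then $a_tT'_t$ is controlled, has coefficients in $B'$, and is within $2\varepsilon$ of $T$. This proves exactness for $C_L$. The $3\times3$ lemma gives it for $C_{L,0}$. ∎

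Such an extension therefore gives a boundary morphism of Higson–Roe sequences. As usual, morphisms of odd degree anticommute with the connecting maps.

## 3. The twisted transfer

This section uses only (S).

### The linking cover

Let $\mathcal L\to\bar M$ be a Hermitian line bundle with a section that vanishes transversally exactly on $N$, so that $\mathcal L|_N=\nu$. Let $\sigma$ be the normalized unit section on $\bar M\setminus N$.

By Hurewicz, $H^2(X;\mathbb Z)=\operatorname{Hom}(\pi_2\bar M,\mathbb Z)$. Hence (S) says that $\mathcal L$ becomes trivial on $X$. The circle bundle of $\mathcal L$ therefore has universal cover $X\times\mathbb R$, and its fundamental group is the central extension $\Pi$. Let $z$ be the central generator acting by $(x,a)\mapsto(x,a-1)$.

Pulling this cover back along $\sigma$ gives a $\Pi$-cover $\hat X\to\bar M\setminus N$. It is an infinite cyclic cover of $X\setminus\tilde N$, where $\tilde N$ is the preimage of $N$. Let $\mathcal V$ be the associated flat $C^*\Pi$-bundle.

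Choose lifts $u_h\in\Pi$ with $u_hu_k=z^{c(h,k)}u_{hk}$. Then $[c]=\pm e$. For real $a$, write $z^a$ for the function $\theta\mapsto\exp(2\pi ia\theta)$ on $[0,1]$. Put
$$w=z^c,\qquad B_I=C_0(I)\rtimes_w\pi\quad(I\subset[0,1]),\qquad J=B_{(0,1)} .$$
Then $C^*\Pi=C(\mathbb R/\mathbb Z)\rtimes_w\pi\subset B_{[0,1]}$, and $J$ is the kernel of $C^*\Pi\to C^*\pi$. Let $i:J\to C^*\Pi$ be the inclusion. Evaluation at $\theta=1$ gives an extension $0\to J\to B_{(0,1]}\to C^*\pi\to0$. Denote its boundary morphism by
$$b:HR_*(N)\to HR_{*-1}(N;J).$$

### Lifting operators

For a coefficient algebra $B$, let $\mathcal M(B)$ be the closure of the controlled paths on $L^2(\bar M)\otimes\ell^2\otimes B$. Let $\mathcal I(B)$ be the closure of those paths supported within distance $\varepsilon_t$ of $U$, for some bounded $\varepsilon_t\to0$. It is an ideal, and the proof of Lemma 2.1 applies to it. A Borel nearest-point map $\bar M\to U$ gives a homomorphism $\mathcal I(B)\to C_L(U;B)$.

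For $B=C^*\Pi$, we identify the module with $\mathcal E=L^2(\bar M;\mathcal V)\otimes\ell^2$.

**Proposition 3.1.** *Lifting along short geodesics defines a $*$-homomorphism*
$$s:C_L(M;C^*\Gamma)\to\mathcal M(C^*\Pi)/\mathcal I(J).$$

*Proof.* Since $X$ is simply connected and cocompact, there is a nondecreasing function $R$ such that every loop in a ball of radius $r$ contracts in the concentric ball of radius $R(r)$. We may take $R(r)=r$ for small $r$.

Let $T$ be a $\Gamma$-invariant, locally compact operator of propagation at most $r$ on $L^2(X)\otimes\ell^2$. We use kernel notation for its blocks between small Borel sets. Consider the rule
$$\hat T(\hat x,\hat y)=\begin{cases}T(x,y)&\text{if a minimal geodesic from $y$ to $x$ lifts to a path from $\hat y$ to $\hat x$},\\0&\text{otherwise.}\end{cases}\tag{2}$$
At distance greater than $R(2r)$ from $\tilde N$, the relevant geodesic bigons and triangles contract in $X\setminus\tilde N$. There the rule is unambiguous and multiplicative.

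Call a controlled path $\hat T_t$ on $\mathcal E$ a *lift* of a controlled path $T_t$ if both of the following hold:

* Its value at $\theta=0$ is $T_t$, regarded as a $\pi$-invariant operator.
* It satisfies (2) whenever $x$ or $y$ lies over a point farther than $\varepsilon_t$ from $U$, for some bounded $\varepsilon_t\to0$.

Two lifts differ by an element of $\mathcal I(J)$. Sums, products and adjoints of lifts are lifts.

To construct lifts, tile $X$ invariantly by very small Borel sets, in finitely many $\Gamma$-orbits. Over each tile, split $\hat X$ into Borel sheets permuted by $z$. Use the natural sheets unless the tile is very close to $\tilde N$. For each pair of tiles $Z,Z'$ at distance at most $r$, match their sheets. Use geodesics where this is unambiguous, and an arbitrary matching elsewhere. Make all choices $\Pi$-equivariantly, and copy $1_ZT1_{Z'}$ to the matched sheets.

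The result is a finite sum of operators $(1_ZT1_{Z'})\otimes v$, where $v$ is a monomial matrix indexed by $\pi\backslash\Gamma$ with entries in $\Pi$. So this construction is linear, does not increase propagation, and has norm at most some constant $C_r$. It satisfies (2) outside a compact subset of $\bar M$. For a sufficiently small $r_0$, it satisfies (2) outside $U$.

A cutoff in $t$ splits any controlled path into one with compact support in $t$ and one of propagation at most $r_0$. Lifting the two pieces gives a lift. We have thus defined $s$ on controlled paths.

It remains to prove continuity. For single operators, the same construction gives a $*$-homomorphism
$$\mathbb K\odot\mathbb C[\Gamma]\to\mathbb B(\mathcal E)/(\mathbb K\otimes J),\tag{3}$$
which is contractive for the maximal norm. Since $\mathcal I(J)$ contains $C_0([0,\infty),\mathbb K\otimes J)$, the map $s$ is contractive on paths with compact support in $t$. The splitting above gives $\|s(T)\|\le(1+C_{r_0})\|T\|$. Hence $s$ extends to the closure. ∎

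The pullback along $s$ is an extension of $C_L(M;C^*\Gamma)$ by $\mathcal I(J)$. Evaluation at $t=0$ maps it onto the extension defined by (3), and the kernels form a third extension. Take the negatives of the three boundary maps. Compose them with the maps induced by $\mathcal I(J)\to C_L(U;J)$ and by $U\simeq N$. This defines
$$\hat\tau:HR_*(M)\to HR_{*-1}(N;J),\qquad \tau^\Pi=i_*\hat\tau .$$

The construction is compatible with enlarging $U$, and any two tubes contain a common tube. Thus $\hat\tau$ does not depend on $U$. It does not depend on the metric either, since neither controlled paths nor lifts do. Under (K), the reduction of (3) modulo compact operators is the stabilized Calkin representation of [KS].

### The map on K-homology

The intersection map $\iota^!:K_*(M)\to K_{*-2}(N)$ is defined by lifting to the locally finite K-homology of $\bar M$ and capping with the Thom class $[\mathcal L,\mathbb C,\sigma]$. We identify degrees differing by two.

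**Proposition 3.2.** *On K-homology, $\hat\tau=b\circ\iota^!$.*

*Proof.* Work modulo paths tending to zero as $t\to\infty$. This does not change the K-theory of $C_L$ or $\mathcal I$.

Define a bundle $\mathcal W$ of free rank one $B_{[0,1]}$-modules on all of $\bar M$. Its sections are the functions $\xi:X\times\mathbb R\to B_{[0,1]}$ satisfying
$$\xi(gy)=g\,\xi(y)\quad(g\in\Pi),\qquad \xi(x,a-a')=z^{a'}\xi(x,a)\quad(a'\in\mathbb R).$$
Away from $N$, restriction to $\hat X$ identifies $\mathcal W$ with $\mathcal V\otimes_{C^*\Pi}B_{[0,1]}$. At $\theta=0$ it is the flat $C^*\pi$-bundle $\mathcal V_\pi$. At $\theta=1$ it is $\mathcal V_\pi\otimes\mathcal L$.

Take a partition of unity $\sum\phi_j^2=1$ on $\bar M$, subordinate to very small balls and lifted from a finite partition on $M$. A section of $X\times\mathbb R\to\bar M$ over each ball gives a frame of $\mathcal W$. Choose this section inside $\hat X$ whenever the ball misses $N$. For large $t$, put
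$$\Lambda(T)_t=\sum_j\phi_jT_t\phi_j,$$
where the $j$th term acts through the $j$th frame.

The transition functions have the form $gz^{a(x)}$, with $g\in\Pi$ and $a$ continuous. Only finitely many of them are nonconstant. Controlled paths asymptotically commute with these functions and with the $\phi_j$, uniformly in $j$. Since the cover has bounded multiplicity, $\Lambda$ is a homomorphism to $\mathcal M(B_{[0,1]})$, modulo paths tending to zero.

The path $\Lambda(T)$ agrees asymptotically with a lift of $T$ outside $U$, and everywhere at $\theta=0$. Consequently, $\Lambda$ and $s$ are two homomorphisms to $\mathcal M(B_{[0,1]})/\mathcal I(J)$ that agree modulo the ideal
$$\mathcal I(B_{(0,1]})/\mathcal I(J)=\mathcal I(C^*\pi).$$
For $x\in K_*(M)$, they define a difference class $d(x)\in K_*(\mathcal I(C^*\pi))$ whose image is $\Lambda_*x-s_*x$. The boundary of $\Lambda_*x$ is zero because $\Lambda$ lifts. Hence $b\,d(x)=\hat\tau x$.

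The class $d(x)$ is computed at $\theta=1$. Realize $\mathcal L$ by a projection-valued function $p$ on $\bar M$, with $\sigma$ equal to the first basis vector outside a smaller tube. The pair of homomorphisms becomes $(T\mapsto Tp,\ T\mapsto Te_{11})$, after conjugating one member by a Borel unitary function equal to $1$ outside $U$. This conjugation does not change the class, because the function has a bounded Borel logarithm supported in $U$.

Thus $d(x)$ is the image of $x\otimes([p]-[e_{11}])$ under $T\otimes f\mapsto Tf$. This is the cap product with $[\mathcal L,\mathbb C,\sigma]$. ∎

## 4. Proof of Theorem A

We use two known theorems.

* A homotopy invariant, stable, split exact functor from separable $Q$-algebras to an additive category factors uniquely through $KK^Q$ [Th, Me]. Applying this to diagrams shows that natural transformations are also $KK^Q$-natural.
* A coarsely embeddable countable group $Q$ has a $\gamma$-element [Tu]. Thus there are a separable proper $Q$-algebra $A_0$ and classes $\beta\in KK^Q(\mathbb C,A_0)$ and $\alpha\in KK^Q(A_0,\mathbb C)$ such that $\gamma=\alpha\circ\beta$ is idempotent and restricts to $1$ on finite subgroups.

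Let $\pi$ act on $Q$-algebras through $\pi\to Q$. Consider the functors
$$A\mapsto HR_*(N;A\rtimes\pi),\qquad A\mapsto HR_*\big(N;C_0((0,1),A)\rtimes_w\pi\big).$$
They are homotopy invariant and stable by the comparison principle. They are split exact by Lemma 2.1. Hence they factor through $KK^Q$. The boundary morphism $b_A$ between them, defined like $b=b_{\mathbb C}$, is $KK^Q$-natural.

**Lemma 4.1.** *The morphism $b_{A_0}$ is an isomorphism.*

*Proof.* The algebra $A_0$ is a $C_0(Z)$-algebra for a proper $Q$-space $Z$. Choose a continuous cutoff function $\kappa$ with locally finite sum $\sum_{k\in Q}\kappa(k^{-1}y)=1$. For a real cocycle $c_Q$ on $Q$, put
$$a_q(y)=\sum_{k\in Q}\kappa(k^{-1}y)\,c_Q(q,q^{-1}k).$$
The cocycle identity gives $a_q+q\cdot a_{q'}-a_{qq'}=c_Q(q,q')$.

By (E), $c$ differs from the pullback of some $c_Q$ by a real coboundary. So there are continuous real functions $a_h$ on $Z$, for $h\in\pi$, with
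$$a_h+h\cdot a_k-a_{hk}=c(h,k).$$
Each $z^{a_h}$ is a central unitary multiplier of $C_0((0,1],A_0)$. Replacing $u_h$ by $z^{-a_h}u_h$ gives
$$C_0((0,1],A_0)\rtimes_w\pi\cong C_0((0,1])\otimes(A_0\rtimes\pi).$$
This algebra and $C_0((0,1],A_0)$ are both contractible. The corresponding Higson–Roe sequence vanishes by the comparison principle. Lemma 2.1 now shows that $b_{A_0}$ is invertible. ∎

Define
$$\tau=\alpha_*\circ b_{A_0}^{-1}\circ\beta_*\circ\hat\tau .$$
This is a morphism of exact sequences, since the signs from the two morphisms of odd degree cancel. On K-homology, Proposition 3.2 and naturality give
$$\tau=\alpha_*b_{A_0}^{-1}\beta_*b\,\iota^!=\alpha_*\beta_*\iota^!=\gamma_*\iota^! .$$
The map $\gamma_*$ commutes with Mayer–Vietoris sequences. It is the identity on the K-homology of a point, because $\gamma$ restricts to $1$ on the trivial group. So it is an automorphism of $K_*(N)$. Being idempotent, it is the identity. This proves Theorem A. ∎

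For $Q=1$, the definition is simply $\tau=b^{-1}\hat\tau$.

## 5. Proof of Theorem B

All Dirac operators are Clifford-linear and twisted by the relevant flat group C\*-algebra bundle. We suppress Clifford algebras in the notation. On complete manifolds these operators are regular and self-adjoint [HPS].

### An invertible operator with a cylindrical end

Write the lifted metric as $dt^2+g_t$ on an exterior collar $\Sigma\times[0,a]$ of $U$. Form
$$Y=(\Sigma\times(-\infty,0])\cup(\bar M\setminus\operatorname{int}U),$$
and extend $\mathcal V$ over the cylinder. Put $Y_-=\Sigma\times(-\infty,-a)$, and let $Y_+$ be the part beyond the exterior collar.

**Lemma 5.1.** *There is a complete metric on $Y$, equal to $g$ on $Y_+$ and to $dt^2+g|_\Sigma$ on $Y_-$, whose Dirac operator is invertible.*

This metric need not have positive scalar curvature.

*Proof.* For small $\delta>0$, choose a smooth convex function $\chi$ with $\chi=0$ for $t\le-\delta$ and $\chi=t$ for $t\ge\delta$. Use the metric $dt^2+g_{\chi(t)}$ for $t\le a$. Below, $C$ and $c_0$ denote positive constants independent of $\delta$.

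For a metric $dt^2+g_t$, we have
$$\operatorname{scal}=\operatorname{scal}(g_t)-2\partial_tH_t-H_t^2-|\mathrm{II}_t|^2 .$$
Since $0\le\chi'\le1$, the new metric has scalar curvature $-2\chi''H_{\chi(t)}+O(1)$. As $H\le2\lambda$, it follows that
$$\tfrac14\operatorname{scal}\ge-(\lambda+C\delta)\chi''-C\qquad(|t|\le\delta).\tag{4}$$

It suffices to prove a uniform lower bound after applying any Hilbert space representation of $C^*\Pi$. Let $\psi$ be a compactly supported smooth spinor with values in the resulting flat bundle. Let $v(t)$ be the $L^2$-norm of $\psi(t,\cdot)$ for the fixed volume form of $g|_\Sigma$. Set
$$E_1=\int_{-\infty}^{-\delta}(v'^2+\lambda^2v^2),\qquad E_2=\int_{-\delta}^a(v'^2+v^2),\qquad \mu=\max_{|t|\le\delta}v^2 .$$

Apply the Lichnerowicz formula. On each slice with $t\le-\delta$, the tangential derivative and scalar curvature terms integrate to $\|D_\Sigma\psi\|^2\ge\lambda^2v^2$. Kato's inequality bounds the normal derivative below by $|v'|$. On $|t|\le\delta$, use (4), the identity $\int\chi''=1$, and the fact that the volume form changes by a factor $1+O(\delta)$. Everywhere else the scalar curvature is uniformly positive. We obtain
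$$\|D_Y\psi\|^2\ge E_1+c_0E_2+c_0\|\psi\|_{Y_+}^2-(\lambda+C\delta)\mu.\tag{5}$$
Here the term $c_0\int_{-\delta}^{\delta}v^2$ has been absorbed in $C\delta\mu$.

We have three elementary one-dimensional estimates:
$$\lambda v(-\delta)^2\le E_1,\qquad \mu\le CE_2,\qquad
\mu-v(-\delta)^2\le2\int_{-\delta}^{\delta}|vv'|\le C\sqrt\delta\,E_2 .$$
For $0<\varepsilon<1$, they give
$$(\lambda+C\delta)\mu\le(1-\varepsilon)E_1+C(\varepsilon+\sqrt\delta)E_2 .$$
Choose $\varepsilon$ and $\delta$ with $C(\varepsilon+\sqrt\delta)<c_0/2$. Then (5) bounds $\|D_Y\psi\|^2$ below by a positive multiple of $\|\psi\|^2$. ∎

### Classes of ends

For an invertible Dirac operator $D$, define
$$\Phi_D(f)_t=f(D/t)\quad(t>0),\qquad \Phi_D(f)_0=0,\qquad f\in C_0(\mathbb R).$$
Invertibility gives norm continuity at zero. If $\hat f$ is smooth and compactly supported, the propagation is $O(1/t)$. Cutting off near $t=0$ then gives a controlled path arbitrarily close to $\Phi_D(f)$. On a closed manifold, the class of the graded homomorphism $\Phi_D$ is the rho class; see [Ze].

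Let $P_\pm$ be the projections onto $Y_\pm$. Define the ideal of paths supported near $\Sigma\times[-a,a]$ as we defined $\mathcal I$, now requiring paths to vanish at zero. Modulo this ideal, $P_\pm$ commute with $\Phi_{D_Y}$, so the compressions $P_\pm\Phi_{D_Y}P_\pm$ are homomorphisms. Their boundary classes, projected to $N$, are elements
$$\partial(Y_\pm)\in S_{n+1}(N;C^*\Pi).$$
The sum of the two compressions lifts to $\Phi_{D_Y}$. Therefore
$$\partial(Y_+)+\partial(Y_-)=0.\tag{6}$$

Compute the transfer using the enlarged tube $U'=U\cup(\Sigma\times[0,a])$. Suppose that $\hat f$ is supported in $[-r,r]$. By finite propagation speed, the lift (2) of $f(D_M/t)$ equals $f(D_Y/t)$ at distance greater than $R(2r/t)$ from $U'$. For $t$ near zero, both paths are small in norm. Since $s$ is continuous, $s\Phi_{D_M}$ and $P_+\Phi_{D_Y}P_+$ agree modulo $\mathcal I(C^*\Pi)$. With our sign convention, (6) gives
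$$\tau^\Pi\rho(g)=-\partial(Y_+)=\partial(Y_-).\tag{7}$$

The same propagation argument shows that $\partial(Y_-)$ can be computed on the full cylinder $\Sigma\times\mathbb R$, whose Dirac operator is also invertible. There we use the product argument of [Ze]. The operators
$$t^{-1}D_\Sigma\hat\otimes1+1\hat\otimes(t+u)^{-1}D_{\mathbb R},\qquad 0\le u\le1,$$
give a homotopy of homomorphisms. It is continuous at $t=0$ because $D_\Sigma$ is invertible. At $u=1$ we obtain the external product of $\rho(g|_\Sigma)$ with the fundamental class of $\mathbb R$.

The external product respects the half-line projection and the ideals. Also, the boundary of the fundamental class of a half-line is $\pm[\mathrm{pt}]$. Hence $\partial(Y_-)=\pm\rho(g|_\Sigma)$, where the rho class is pushed forward to $N$. Together with (7), this proves part (1).

### The product case

In part (2), the map $\pi_1\Sigma=\pi\times\mathbb Z\to\Pi$ is an isomorphism. Thus $C^*\Pi=C^*\pi\otimes C(S^1)$, the map $b$ is the Bott isomorphism, and $i_*b$ is the product with $\pm[z]\in K_1(C(S^1))$. Moreover, $i_*$ is injective because $C(S^1)\to\mathbb C$ splits.

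The higher index of the circle is $\pm[z]$ for either spin structure. The same product argument, now applied to $N\times S^1$, gives
$$\rho(g|_\Sigma)=\pm\rho(g_N)\times[z]=\pm i_*b\,\rho(g_N).$$
By part (1), $\tau\rho(g)=\pm\rho(g_N)$.

To determine the sign, repeat the computation with $f(D/(1+t))$ in place of $f(D/t)$. It gives $\tau[M]=\pm[N]$ with the same sign. Theorem A gives $\tau[M]=[N]$, and $[N]$ has infinite order in $K_n(N)$. So the sign is positive. ∎

## 6. Proof of Theorem C

Write $n=2k-1$. Let $G=\mathbb Z_3$ act on $\mathbb C^k$ by a primitive cube root of unity $\zeta$, so that $N=S^n/G$. We use the following known facts.

**Surgery** [GL1, Ga]. Consider a bordism of dimension at least six for which the inclusion of the outgoing end is 2-connected. That end is obtained from the incoming end by surgeries of codimension at least three. If the ends are closed, a psc metric on the incoming end extends to a psc metric on the bordism that is a product near both ends. For a bordism relative to a boundary, the surgeries are interior and give a psc metric on the outgoing end that is unchanged near its boundary.

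**Gluing** [BH]. Suppose that psc manifolds are glued along isometric boundaries whose outward mean curvatures have nonnegative sum. The union has a smooth psc metric that agrees with the given ones outside an arbitrarily small neighbourhood of the interface.

**Eta invariants.** For a closed psc spin $n$-manifold with a $G$-cover, let $\eta_\zeta$ be the equivariant Dirac eta invariant of the cover at $\zeta$. It is additive, scale invariant, and changes sign with the orientation. By the equivariant Atiyah–Patodi–Singer theorem [Do], it is invariant under psc spin bordism over $BG$. Applying that theorem to a psc disc with round product boundary gives
$$|\eta_\zeta(g_0)|=2\cdot3^{-k/2}\ne0 .$$
The rho class determines $\eta_\zeta$ [XY2, Theorem 1.1].

**Lemma 6.1.** *For every $\varepsilon>0$, there is a psc metric on $N\times[0,1]$ with these properties:*

* *It induces $g_0$ on $N\times\{0\}$, with mean curvature $n\sqrt{1+\varepsilon}$ for the normal pointing into the cylinder.*
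* *Near $N\times\{1\}$, it is a product with cross-section $g_1$, where $\rho(g_1)\ne\rho(g_0)$.*

*Proof.* The group $G$ acts on the flat torus $\mathbb C^k/(10\mathbb Z[\zeta])^k$ with $3^k$ isolated fixed points. Remove the open unit ball around the origin. On the annulus with radial coordinate $1\le x\le2$, replace the flat metric by
$$\frac{dx^2}{1+m(x)x^{1-n}}+x^2g_{S^n}.$$
Here $m$ is smooth, $m(1)=\varepsilon$, $m'<0$ on $[1,2)$, and $m=0$ for $x\ge2$. The scalar curvature is $-nx^{-n}m'(x)$, which is nonnegative everywhere and positive for $x<2$. The sphere $x=1$ is round, with mean curvature $n\sqrt{1+\varepsilon}$ in the direction of increasing $x$.

Solve $\operatorname{div}\nabla f=-1$ on this punctured torus with zero boundary values. Cut off the invariant solution so that it vanishes near the boundary and is unchanged outside $\{x<3/2\}$. For small $\delta>0$, multiply the metric by $(1+\delta f)^{4/(n-1)}$. The new scalar curvature has the sign of
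$$(1+\delta f)\operatorname{scal}-\frac{4n}{n-1}\,\delta\operatorname{div}\nabla f,$$
which is positive everywhere. The metric near the boundary is unchanged.

At each of the other fixed points, use the Gromov–Lawson neck construction to open a round cylindrical end, and truncate it. This construction uses only normal coordinates, radial bending and linear interpolation to a round metric, so it is $G$-equivariant.

The action is now free. Its quotient $V$ is spin because $|G|$ is odd. All fixed points have the same local model. Thus $V$ is a psc bordism over $BG$ from $N$ to
$$N_1=\text{the disjoint union of $3^k-1$ copies of }-N,$$
with round product metrics near $N_1$.

Reverse the underlying bordism of $V$. By interior spin surgeries over $BG$, turn it into a bordism $V'$ from $N_1$ to $N$ with $\pi_1V'=G$ and $\pi_2V'=0$. Then $N\to V'$ is 2-connected. So the metric on $N_1$ extends over $V'$, ending in a psc metric $g_1$ on $N$. Bordism invariance gives
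$$\eta_\zeta(g_1)=-(3^k-1)\,\eta_\zeta(g_0)\ne\eta_\zeta(g_0).$$
Hence $\rho(g_1)\ne\rho(g_0)$.

Finally, $V\cup_{N_1}V'$ is spin bordant over $BG$, relative to its boundary, to the double of $V$ along $N_1$. This double is bordant to $N\times[0,1]$ through $V\times[0,1]$. Interior surgeries make the resulting bordism have fundamental group $G$ and trivial $\pi_2$. The surgery theorem now gives the required metric on $N\times[0,1]$. ∎

*Proof of Theorem C.* Choose $r<r'<1/n$, and then $\varepsilon>0$ with $n\sqrt{1+\varepsilon}<1/r'$. Let $F$ be a one-holed hyperbolic torus whose geodesic boundary is isometric to $\partial D^2_{r'}$. Take its curvature so close to zero that $(N,g_1)\times F$ is psc. Glue
$$\big((N,g_0)\times D^2_{r'}\big)\ \cup\ \big((N\times[0,1])\times\partial D^2_{r'}\big)\ \cup\ \big((N,g_1)\times F\big),$$
using Lemma 6.1 for the middle piece.

The outward mean curvatures sum to $1/r'-n\sqrt{1+\varepsilon}>0$ at the first interface, and to zero at the second. Gluing gives a psc metric $g$ on $N\times T^2$ that still contains the tube $(N,g_0)\times D_r^2$ around $N\times\{p\}$.

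The same submanifold has a larger tube whose boundary lies in the product region of the middle piece. This boundary is totally geodesic, with metric $g_1+r'^2d\varphi^2$. Theorem B therefore gives
$$\tau\rho(g)=\rho(g_1)\ne\rho(g_0).\qquad∎$$

No other definition of the transfer avoids this example. Choose $q\in T^2$ in that product region. Then $N\times\{q\}$ has a flat tube with cross-section $g_1$. Pull back $g$ by a diffeomorphism of $T^2$ that is isotopic to the identity and takes $p$ to $q$. We obtain two isotopic psc metrics, hence with equal rho classes, whose flat tubes around $N\times\{p\}$ have cross-sections $g_0$ and $g_1$. After rescaling, both tubes contain unit discs.
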